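# Feichtinger's Segal algebra: classification as an operator space and rigidity as an algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine Spronk's operator space $S_0(G)$, up to complete isomorphism, for every locally compact group $G$. This proves Spronk's conjecture on maximality, gives the converse of his Banach tensor product formula, and shows that his restriction and averaging maps split. We also prove a non-abelian Beurling–Helson theorem: if $H$ is connected, every nonzero algebra homomorphism from $S_0(G)$ or $A(G)$ to $B(H)$ comes from an affine or anti-affine map. Hence the pointwise algebra $S_0(G)$ alone determines the identity component of $G$.

## 1. Introduction

Let $G$ be a locally compact group with identity component $G_e$, Fourier algebra $A(G)$ and Fourier–Stieltjes algebra $B(G)$. Put $s*u(t)=u(s^{-1}t)$ and $A_K(G)=\{u\in A(G):\operatorname{supp}u\subset K\}$. For a compact set $K$ with nonempty interior, $S_0(G)$ is the range of
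$$\ell^1(G)\hat\otimes A_K(G)\to A(G),\qquad \delta_s\otimes u\mapsto s*u,$$
with the quotient operator space structure. For abelian $G$ this is Feichtinger's algebra [F].

### Previously known results

Spronk [S] proved the following.

* **(S1)** $S_0(G)$ is an operator Segal algebra in $A(G)$, independent of $K$ up to complete isomorphism. Left translations act continuously by complete isometries (Theorem 2.2).
* **(S2)** $S_0(G)=A(G)$ for compact $G$. For an open subgroup $G_1$, $S_0(G)\cong\ell^1(G/G_1)\hat\otimes S_0(G_1)$, as operator spaces and as pointwise algebras (Corollaries 2.5, 2.6).
* **(S3)** $S_0(G)\hat\otimes S_0(H)\cong S_0(G\times H)$. The same holds for the Banach projective product $\otimes^\gamma$ if $G$ or $H$ has an open abelian subgroup (Theorem 3.1, Corollary 3.2).
* **(S4)** Restriction $S_0(G)\to S_0(H)$ to a closed subgroup is a complete surjection. So is averaging $\tau_N:S_0(G)\to S_0(G/N)$ over a closed normal subgroup (Theorems 3.3, 3.6).
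* **(S5)** The pointwise and convolution products on $S_0(G)$ together determine $G$ (Theorem 3.7).

He conjectured that $S_0(G)$ is a maximal operator space exactly when $G$ has an open abelian subgroup. Öztop and Spronk [OS] gave $A_p$-versions of the functorial properties. Wilson bases show that $S_0(\mathbb R^d)\cong\ell^1$ [FGW]. For compact groups, the converse of the second part of (S3) follows from Losert's theorem [L].

Homomorphisms $A(G)\to B(H)$ were described for abelian groups by Cohen [C2], after Beurling and Helson [BH]. The general non-abelian theorems assume that the map is isometric [W], contractive [P], nearly isometric or nearly completely contractive [KR], or completely bounded with $G$ amenable [IS, D]. The unrestricted problem is recorded as open in [SST].

### New results

Let $T_n=M_n^*$. For an infinite cardinal $\kappa$, let $Z_\kappa$ be the operator space $\ell^1$-sum of $\kappa$ copies of each of $T_1,T_2,\dots$. The weight $w(G)$ is the least cardinality of a base for the topology of $G$.

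By (S1), the operator space $S_0(G)$ does not depend on $K$. We show that it hardly depends on $G$.

**Theorem A.** *Let $G$ be an infinite locally compact group and $\kappa=w(G)$. Then, completely isomorphically,*
$$S_0(G)\cong\begin{cases}\ell^1(\kappa)&\text{if $G$ has an open abelian subgroup,}\\ Z_\kappa&\text{otherwise.}\end{cases}$$

This proves the conjecture and sharpens (S3) and (S4).

**Theorem B.** *Let $G,H$ be locally compact groups.*

1. *The following are equivalent: $G$ has an open abelian subgroup; $S_0(G)$ is completely isomorphic to a maximal operator space; $S_0(G)$ is isomorphic to a Banach lattice.*
2. *The natural map $S_0(G)\otimes^\gamma S_0(H)\to S_0(G\times H)$ is onto if and only if $G$ or $H$ has an open abelian subgroup.*
3. *Every complete surjection from a complete operator space onto $S_0(G)$ has a completely bounded linear right inverse. In particular, restriction and averaging split. For restriction to a closed subgroup $H$, the right inverse can be chosen to commute with left translations by $H$.*

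The multiplication, in contrast, is rigid.

**Theorem C.** *Let $G,H$ be locally compact groups with $H$ connected. Let $\Phi$ be a nonzero homomorphism of complex algebras from $S_0(G)$ or $A(G)$ into $B(H)$, for the pointwise products. Then*
$$\Phi u(h)=u(g\,\theta(h))$$
*for some $g\in G$ and some continuous homomorphism or anti-homomorphism $\theta:H\to G$.*

No amenability, complete boundedness or norm bound is assumed. Conversely, every such formula defines a homomorphism. So Theorem C solves the homomorphism problem for connected $H$. We do not solve it for general $H$.

**Corollary D.** *If $S_0(G)\cong S_0(H)$ or $A(G)\cong A(H)$ as pointwise algebras, then $G_e\cong H_e$ as topological groups. If $G_e$ and $H_e$ are open, as for Lie groups, then $S_0(G)\cong S_0(H)$ as pointwise algebras if and only if $G_e\cong H_e$ and $[G:G_e]=[H:H_e]$.*

For connected groups, this removes convolution from (S5) and the isometry hypothesis from Walter's theorem [W].

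## 2. Tools

We write cb for completely bounded. Standard facts on operator spaces are in [ER], and those on $A(G)$, $B(G)$ and $VN(G)=A(G)^*$ are in [KL]. These include the existence of cutoffs in $A_c(G)$, the compactly supported elements of $A(G)$, and Herz's theorem that $A(G)|_{G'}=A(G')$ for closed subgroups $G'$. The regular representations are $\lambda$ and $\rho$, and $|\cdot|$ denotes left Haar measure on sets.

The cb norm of a map on an $\ell^1$-sum is the supremum of its cb norms on the summands. Write $\ell^1(I;E)=\ell^1(I)\hat\otimes E$.

Write $E\prec F$ if there are cb maps $E\to F\to E$ whose composition is the identity. The *constant* is the product of their cb norms. Pełczyński's decomposition method gives
$$E\prec Z_\kappa\prec E\quad\Longrightarrow\quad E\cong Z_\kappa. \tag{1}$$
Indeed, since $Z_\kappa\cong\ell^1(\mathbb N;Z_\kappa)$, the first relation gives $Z_\kappa\cong Z_\kappa\oplus E$ and the second gives $E\cong E\oplus Z_\kappa$.

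We use the Iwasawa–Gluškov local splitting theorem (see [G, HM]):

**(IG)** *For every identity neighbourhood $U$ in $G$ there are a compact subgroup $N\subset U$, a connected Lie group $L$, and a continuous open homomorphism $\pi:N\times L\to G$ with discrete kernel and $\pi(n,e)=n$.*

If $G$ is connected, it follows that $\pi$ is onto, $N$ is normal and $G/N$ is a Lie group. It also follows that the one-parameter subgroups of $G$ generate a dense subgroup.

On a Lie group of dimension $d$, Haar measure in exponential coordinates is $j(X)\,dX$ with $j$ smooth. We normalize $j(0)=1$. BCH refers to the Baker–Campbell–Hausdorff formula.

Call $\Sigma\subset G$ *separated* if the sets $xV$, $x\in\Sigma$, are disjoint for some relatively compact open identity neighbourhood $V$. Then $\Sigma$ has cardinality at most $w(G)$. The next lemma is the usual localization for Wiener amalgam spaces.

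**Lemma 1.** *Let $K$ be a compact identity neighbourhood.*

(a) *If $\Sigma$ is separated and $(\varphi_x)_{x\in\Sigma}$ is bounded in $A_K(G)$, then*
$$u\mapsto\big(\varphi_x\,(x^{-1}*u)\big)_x,\qquad (v_x)_x\mapsto\sum_x x*v_x$$
*are cb maps $S_0(G)\to\ell^1(\Sigma;A_K(G))\to S_0(G)$.*

(b) *One can choose $\Sigma$ and $(\varphi_x)$ so that the composition is the identity.*

*Proof.* (a) The second map is cb by definition. For the first, it suffices to bound the cb norm on $A_{sK}(G)$ uniformly in $s$. Only the points $x\in sKK^{-1}$ contribute, and there are at most $|KK^{-1}V|/|V|$ of them.

(b) Take $V$ symmetric with $V^3\subset K$, and take $\Sigma$ maximal with the sets $xV$ disjoint. The sets $xV^2$ form a locally finite cover, so $G$ has a Borel partition into sets $xE_x$ with $E_x\subset V^2$. Choose $a\in A_c(G)$ supported in $V$ with $\int a(t^{-1})\,dt=1$, and put $\varphi_x=\int_{E_x}t*a\,dt$. This family is bounded in $A_K(G)$, and $\sum_x x*\varphi_x=\int_G t*a\,dt=1$ pointwise. ∎

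## 3. Proof of Theorem A

### 3.1. The relation $S_0(G)\prec Z_\kappa$

The next lemma combines Fell's absorption principle with a compactness argument. The map $\Theta$ in its proof is dual to the multiplier construction in [S, §3.3].

**Lemma 2.** *Let $\chi=\langle\lambda(\cdot)\xi,\zeta\rangle$ with $\xi,\zeta\in C_c(G)$. Multiplication by $\chi^2$ on $A(G)$ is a cb-norm limit of maps that factor completely boundedly through $Z_\kappa$.*

*Proof.* Let $\mathcal H=L^2(G)$, which has dimension at most $\kappa$. Define $V_\xi:\mathcal H\to L^2(G;\mathcal H)$ by $(V_\xi\eta)(t)=\xi\cdot\rho(t)^{-1}\eta$. Then
$$\|V_\xi\eta\|=\|\xi\|_2\|\eta\|_2,\qquad V_\xi\rho(r)=(\lambda(r)\otimes1)V_\xi .$$
Hence $\Theta(y)=V_\zeta^*(1\otimes y)V_\xi$ defines a normal cb map from $\mathcal B(\mathcal H)$ into $\rho(G)'=VN(G)$. Moreover,
$$\langle\Theta(\lambda(s))\eta,\eta'\rangle=\iint\xi(s^{-1}ht)\overline{\zeta(ht)}\,\eta(s^{-1}h)\overline{\eta'(h)}\,dt\,dh,$$
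so $\Theta(\lambda(s))=\chi(s)\lambda(s)$.

Let $G_0$ be a $\sigma$-compact open subgroup containing the supports of $\xi$ and $\zeta$. Decompose $\mathcal H=\bigoplus_a\mathcal H_a$ into cyclic subspaces for $\lambda(G_0)$. Each is separable. Choose an orthonormal basis $(e_{a,n})_{n\geq1}$, finite or countable, of each $\mathcal H_a$. For $i=(a,n)$ put
$$(J_i^\xi\eta)(t)=\xi(t)\langle\eta,\lambda(t)e_i\rangle.$$
The operator $J_i^\xi$ on $\mathcal H$ is Hilbert–Schmidt and vanishes on $\mathcal H_a^\perp$. By Parseval's identity, $J^\xi=(J_i^\xi)_i:\mathcal H\to\bigoplus_i\mathcal H$ has norm $\|\xi\|_2$, and
$$\sum_i\langle\lambda(s)J_i^\xi\eta,J_i^\zeta\eta'\rangle
=\int\xi(s^{-1}t)\overline{\zeta(t)}\,\langle\lambda(t^{-1}s)\eta,\lambda(t^{-1})\eta'\rangle\,dt
=\chi(s)\langle\lambda(s)\eta,\eta'\rangle.$$
Only countably many $i$ contribute for given $\eta,\eta'$, which justifies exchanging sum and integral. Thus the normal map
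$$x\mapsto\Theta\big((J^\zeta)^*(\textstyle\bigoplus_i x)J^\xi\big)$$
on $VN(G)$ is the adjoint of multiplication by $\chi^2$.

Given $\varepsilon>0$, choose finite-rank projections $p_i$, $i=(a,n)$, such that $\|(1-p_i)J_i^\xi\|$ and $\|(1-p_i)J_i^\zeta\|$ are at most $2^{-n}\varepsilon$. Put $p=\bigoplus p_i$. Orthogonality of the $\mathcal H_a$ gives $\|(1-p)J^\xi\|\le\varepsilon$, and likewise for $\zeta$.

So replacing $\bigoplus_i x$ by $\bigoplus_i p_ixp_i$ changes the displayed map by $O(\varepsilon)$ in cb norm. The new map factors through $\prod_i\mathcal B(p_i\mathcal H)$ by normal cb maps. The predual of this product is an $\ell^1$-sum of at most $\kappa$ spaces $T_m$, hence $\prec Z_\kappa$. ∎

Choose $\chi$ as in Lemma 2 with $\chi=1$ on $K$, by taking $\int\xi=1$ and $\zeta=1$ on $K\operatorname{supp}\xi$. By Lemma 1, the identity of $S_0(G)$ factors as
$$S_0(G)\longrightarrow\ell^1(\Sigma;A(G))\xrightarrow{\ \chi^2\ }\ell^1(\Sigma;A(G))\longrightarrow S_0(G), \tag{2}$$
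where the last map is $(v_x)\mapsto\sum x*(\chi v_x)$. Replace multiplication by $\chi^2$ by a close approximant from Lemma 2. The composition then has a cb inverse, by the Neumann series, and it factors through $\ell^1(\Sigma;Z_\kappa)\cong Z_\kappa$. Hence
$$S_0(G)\prec Z_\kappa. \tag{3}$$

In particular, $S_0(G)$ has density character at most $\kappa$. Equality holds because $S_0(G)$ embeds continuously and densely in $C_0(G)$, whose density character is $w(G)$.

### 3.2. Groups with an open abelian subgroup

Let $G'$ be an open abelian subgroup. Take $K$ and $\operatorname{supp}\chi$ inside $G'$. Multiplication by $\chi^2$ then factors through its restriction to the maximal operator space $A(G')=L^1(\widehat{G'})$. There it is convolution by some $f\in L^1(\widehat{G'})$.

Choose an identity neighbourhood $W$ in $\widehat{G'}$ with $\|w*f-f\|_1<\varepsilon$ for $w\in W$. As in Lemma 1, choose a locally finite Borel partition of $\widehat{G'}$ into sets $E_y\subset yW$. The map
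$$g\mapsto\sum_y\Big(\int_{E_y}g\Big)\,y*f$$
is within $\varepsilon$ of convolution by $f$, and it factors through an $\ell^1$-space. By maximality, these bounds are cb bounds.

Using (2) as before, we get $S_0(G)\prec\ell^1(I)$ for some set $I$. In particular, every bounded map from $S_0(G)$ to an operator space is cb. By Köthe's theorem [K], a complemented subspace of $\ell^1(I)$ is isomorphic to some $\ell^1(I')$. Here this isomorphism and its inverse are automatically cb, and density characters show that $I'$ has cardinality $\kappa$. This proves the first case of Theorem A.

### 3.3. Matrix blocks in $S_0(G)$

**Lemma 3.** *If $L$ is a connected non-abelian Lie group, then $T_n\prec S_0(L)$ with constants independent of $n$.*

*Proof.* Let $\mathfrak l$ be the Lie algebra. Fix $\chi\in A_c(L)$ equal to $1$ on an open identity neighbourhood $U$. Fix $n$ and put $\varepsilon=1/(5n)$.

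Choose $X_0,Y_0\in\mathfrak l$ and $\ell\in\mathfrak l^*$ with $\ell([X_0,Y_0])\neq0$. The curve $r\mapsto\operatorname{Ad}^*(\exp rX_0)\ell$ has nonzero derivative at $0$. So there are $s_1,\dots,s_n\in L$, with all $s_js_k^{-1}\in U$, and a ball $O$ about $\ell$ such that the sets $\operatorname{Ad}^*(s_j)O$ are disjoint.

For nonzero $f\in C_c(\mathfrak l)$ and small $\delta>0$, define $f_\delta(\exp\delta X)=\delta^{-d}f(X)$ in a fixed exponential chart, and $f_\delta=0$ elsewhere. Then $\lambda(f_\delta)^*\lambda(s)\lambda(f_\delta)=\Delta(s)\lambda(k_{\delta,s})\lambda(s)$, where $\Delta$ is the modular function and
$$k_{\delta,s}(y)=\int\overline{f_\delta(x)}\,f_\delta(s^{-1}xys)\,dx.$$
The function $k_{\delta,s}$ is supported within distance $O(\delta)$ of $e$. By BCH, in the chart, $\delta^dk_{\delta,s}(\exp\delta Y)$ converges uniformly to
$$F_s(Y)=\int\overline{f(X)}\,f\big(\operatorname{Ad}(s^{-1})(X+Y)\big)\,dX .$$
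Also $k_{\delta,e}=\lambda(f_\delta)^*f_\delta$, so $\liminf\|\lambda(f_\delta)\|\geq\|F_e\|_2/\|f\|_2>0$. Consequently
$$\limsup_{\delta\to0}\frac{\|\lambda(f_\delta)^*\lambda(s)\lambda(f_\delta)\|}{\|\lambda(f_\delta)\|^2}\le\frac{\Delta(s)\|F_s\|_1\|f\|_2^2}{\|F_e\|_2^2}.$$

The right side is continuous in $f\in(L^1\cap L^2)\setminus\{0\}$. It vanishes for $s=s_j^{-1}s_k$, $j\ne k$, when $f$ is a Schwartz function with Fourier transform supported in $O$. Approximate such a function by $f\in C_c(\mathfrak l)$, take $\delta$ small, and put
$$b=\lambda(f_\delta)/\|\lambda(f_\delta)\|,\qquad b_j=\lambda(s_j)b.$$
Then $\|b_j^*b_k\|\le\varepsilon$ for $j\neq k$, and each $b_jb_k^*$ is convolution by a function supported in $U$.

Choose a unit vector $\eta$ with $\|b^*b\eta-\eta\|\le\varepsilon$. Let $\mathbf b=(b_1,\dots,b_n):L^2(L)^n\to L^2(L)$, and let $Ez=z\otimes\eta$ for $z\in\mathbb C^n$. Then
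$$\|\mathbf b\|^2\le\tfrac65,\qquad\|\mathbf b^*\mathbf bE-E\|\le\tfrac15.$$
Define normal maps $P:M_n\to VN(L)$ and $Q:VN(L)\to M_n$ by
$$P(a)=\mathbf b(a\otimes1)\mathbf b^*,\qquad Q(x)=E^*\mathbf b^*x\,\mathbf bE.$$
Both have cb norm at most $6/5$, and $\|QP-\mathrm{id}\|_{cb}\le 11/25$.

The support condition gives $P_*(\chi u)=P_*u$. So $(QP)_*$ is the composition of $\chi Q_*:T_n\to S_0(L)$ and $P_*:S_0(L)\to T_n$. These two maps and $(QP)_*^{-1}$ have cb norms bounded independently of $n$. ∎

**Lemma 4.** *If a compact group $N$ has no open abelian subgroup, then $Z_{w(N)}\prec A(N)$.*

*Proof.* By Peter–Weyl, $A(N)$ is the $\ell^1$-sum of the spaces $T_{d_\sigma}$, $\sigma\in\widehat N$, and $\widehat N$ has cardinality $w(N)$. By Moore's theorem [M], a group whose irreducible representations have bounded dimension has an open abelian subgroup. So we can choose $\rho_k\in\widehat N$ with $d_{\rho_k}\geq k$.

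Fix $n$. Given $\sigma\in\widehat N$, put $k=nd_\sigma$ and take an irreducible $\tau\subset\rho_k\otimes\sigma$. Then $\rho_k\subset\tau\otimes\bar\sigma$, so $d_\tau\geq n$. Also $\sigma\subset\bar\rho_k\otimes\tau$, so each $\tau$ arises from only countably many $\sigma$. Hence the infinite set $\{\tau:d_\tau\ge n\}$ has cardinality $w(N)$.

By transfinite recursion we can now assign distinct $\tau$, with $d_\tau\geq n$, to the pairs $(i,n)\in w(N)\times\mathbb N$. Since $T_n\prec T_m$ with constant $1$ for $m\geq n$, the lemma follows. ∎

### 3.4. Groups with no open abelian subgroup

Let $G$ be such a group. Take $\pi:H=N\times L\to G$ from (IG) and put $G_1=\pi(H)$. Neither $G_1$ nor $H$ has an open abelian subgroup. We claim that
$$Z_{w(G_1)}\prec S_0(G_1). \tag{4}$$
Since $\kappa=[G:G_1]\,w(G_1)$, (4) and (S2) give $Z_\kappa\prec S_0(G)$. Then (1) and (3) complete the proof of Theorem A.

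If $G_1$ is compact, (4) is Lemma 4. Assume it is not. Put $\nu=\max(\aleph_0,\operatorname{card}\widehat N)$, so that $\nu\ge w(H)\geq w(G_1)$. By (S2) and (S3), $S_0(H)\cong A(N)\hat\otimes S_0(L)$. There are two cases.

* If $N$ has no open abelian subgroup, then $Z_\nu\prec A(N)\prec S_0(H)$.
* Otherwise $L$ is non-abelian. Since $\ell^1(\widehat N)\prec A(N)$, Lemma 3 gives $\ell^1(\widehat N;T_n)\prec S_0(H)$ uniformly in $n$.

In both cases $Z_\nu\prec\ell^1(\mathbb N;S_0(H))$. It remains to show that $\ell^1(\mathbb N;S_0(H))\prec S_0(G_1)$.

Choose a compact identity neighbourhood $K\subset H$ and $\chi\in A_c(H)$ such that $\chi=1$ on $K$ and $\pi$ is injective on $\operatorname{supp}\chi$. By (S4), summation over $\ker\pi$ is a cb map $\tau:A_K(H)\to A_{\pi(K)}(G_1)$. The map
$$\sigma:A(G_1)\to S_0(H),\qquad\sigma v=\chi\cdot(v\circ\pi),$$
is cb, and $\sigma\tau u=u$ for $u\in A_K(H)$.

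Take $\Sigma$ and $(\varphi_x)$ for $H$ and $K$ from Lemma 1(b). The set $\Sigma$ is countable because $H$ is $\sigma$-compact. Choose $\psi\in A_c(G_1)$ equal to $1$ on $\pi(K)$. Since $G_1$ is noncompact, there are $g_{n,x}\in G_1$, for $(n,x)\in\mathbb N\times\Sigma$, with the sets $g_{n,x}\operatorname{supp}\psi$ disjoint. By Lemma 1(a), the maps
$$(u_n)_n\mapsto\sum_{n,x}g_{n,x}*\tau\big(\varphi_x\,(x^{-1}*u_n)\big),\qquad
v\mapsto\Big(\sum_x x*\sigma\big(\psi\,(g_{n,x}^{-1}*v)\big)\Big)_n$$
are cb. The second is a left inverse of the first. This proves (4). ∎

## 4. Proof of Theorem B

Finite groups have an open abelian subgroup and satisfy $S_0(G)\cong\ell^1(G)$, so they are covered by the same arguments.

**(1)** The space $\ell^1(\kappa)$ is maximal and is a Banach lattice. Transposition on $T_n$ has norm $1$ and cb norm $n$, so $Z_\kappa$ is not completely isomorphic to a maximal space. By Gordon and Lewis [GL], the spaces $T_n$ are not uniformly complemented in any Banach lattice. So $Z_\kappa$ is not isomorphic to one. Now apply Theorem A.

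**(2)** Sufficiency is (S3). Suppose that neither group has an open abelian subgroup and that the map is onto. By Theorem A, $T_n\prec S_0(G)$ and $T_n\prec S_0(H)$ uniformly in $n$. By (S3) and the open mapping theorem, the norms of $T_n\otimes^\gamma T_n$ and $T_n\hat\otimes T_n$ are then equivalent uniformly in $n$. But $\sum_{j,k}e_{jk}\otimes e_{jk}$ has norm $1$ as a bilinear form on $T_n\times T_n$, and norm $n$ in $(T_n\hat\otimes T_n)^*=M_{n^2}$. This is a contradiction.

**(3)** We use Blecher's argument for projectivity [B]. Since $CB(T_n,E)=M_n(E)$, cb maps from $T_n$ lift through a given complete surjection, with a constant independent of $n$. This lifting property passes to $\ell^1$-sums and then, by (3), to $S_0(G)$. Lifting the identity gives a right inverse.

Let $\mathcal E_0:S_0(H)\to S_0(G)$ be a cb right inverse of restriction. Choose $a\in A_c(H)$ with $\int_H t*a\,dt=1$ pointwise, and put
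$$\mathcal Eu=\int_H t*\mathcal E_0\big(a\,(t^{-1}*u)\big)\,dt .$$
Fix a compact identity neighbourhood $K\subset H$. For $u\in A_{sK}(H)$ the integrand is continuous and supported in $sK(\operatorname{supp}a)^{-1}$, whose measure does not depend on $s$. So the integral converges absolutely for all $u\in S_0(H)$ and defines a cb map. It commutes with left translations by $H$, and $(\mathcal Eu)|_H=\int_H(t*a)\,u\,dt=u$. ∎

## 5. Proof of Theorem C and Corollary D

Let $Y\subset H$ be open. Call a continuous map $\alpha:Y\to G$ *admissible* if, for each $u\in A(G)$, the function $u\circ\alpha$ agrees near each point of $Y$ with an element of $A(H)$.

Translations and continuous homomorphisms are admissible, and so are compositions of admissible maps. By Herz's theorem, an admissible map with values in a closed subgroup is admissible as a map into that subgroup.

If $\chi\in A_c(H)$ is supported in $Y$, a partition of unity shows that $\chi\cdot(u\circ\alpha)\in A(H)$. The closed graph theorem then gives:

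**(∗)** *For each compact $K\subset Y$ there is $C$ such that, for every $u\in A(G)$, the function $u\circ\alpha$ agrees on $K$ with an element of $A(H)$ of norm at most $C\|u\|$.*

We determine the admissible maps first on intervals, then on Lie groups, and finally on connected groups.

### 5.1. A stable scalar Beurling–Helson lemma

Write $\partial_h^2\phi(t)=\phi(t+h)+\phi(t-h)-2\phi(t)$. The proof below combines a Zalcman-type rescaling with Cohen's method of passing to the graph [C2].

**Lemma 5.** *For every $C$ there is an integer $R=R(C)\geq2$ with the following property. Let $\phi:[-R,R]\to\mathbb R$ be continuous. Suppose that for each real $r$ with $|r|\le R$ there is $F\in B(\mathbb R)$ with $\|F\|\le C$ and $|F-e^{ir\phi}|\le1/R$ on $[-R,R]$. Then $|\partial_1^2\phi(0)|<1$.*

*Proof.* Suppose that $\phi_n$ is a counterexample with $R=n$, for every $n\geq2$.

*Rescaling.* The pairs $(t,h)$ with $h\geq0$, $|t|+h\le n$ and $|\partial_h^2\phi_n(t)|\geq1$ form a compact set. It contains $(0,1)$, and $h>0$ on it. Let $(t_n,h_n)$ maximize $(n-|t|)/h$ on this set. The maximum $d_n$ is at least $n$. Put $\tilde\phi_n(s)=\phi_n(t_n+h_ns)$ for $|s|\le d_n$.

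For $|s|<d_n/2$, the pair $(t_n+h_ns,h_n/2)$ has ratio at least $2(d_n-|s|)>d_n$. Hence
$$|\partial_{1/2}^2\tilde\phi_n(s)|<1\quad(|s|<n/2),\qquad|\partial_1^2\tilde\phi_n(0)|\geq1 .$$

Let $\Gamma$ be the discrete group of bounded real sequences, with $\mathbb R$ embedded as the constant sequences. Taking limits along a free ultrafilter, define
$$f_r(x)=\lim e^{ir\tilde\phi_n(x_n)},\qquad\psi(x)=\lim\partial_{1/2}^2\tilde\phi_n(x_n)\in[-1,1].$$
Each map $x\mapsto h_nx_n$ is a homomorphism, and closed balls of $B(\Gamma)$ are closed under pointwise limits. So $\|f_r\|_{B(\Gamma)}\le C$ for all real $r$. Since
$$e^{ir\psi(x)}=f_r(x+\tfrac12)\,f_r(x-\tfrac12)\,f_{-2r}(x),$$
we get $\|e^{ir\psi}\|_{B(\Gamma)}\le C^3$.

*The function $\psi$ is constant.* The indicator of its graph is the pointwise limit of $\frac1{2T}\int_{-T}^Te^{ir(\psi(x)-y)}\,dr$ as $T\to\infty$. So it lies in $B(\Gamma\times\mathbb R_d)$, where $\mathbb R_d$ is the discrete line. By Cohen's idempotent theorem [C1], the graph lies in the coset ring. It is therefore a finite union of sets
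$$E=E_0\setminus(E_1\cup\dots\cup E_k),$$
where $E_0$ is a coset and $E_1,\dots,E_k$ are subcosets of infinite index.

Suppose the second coordinate is not constant on $E_0$. Then some $z\in E_0-E_0$ has second coordinate greater than $2$, so $E\cap(E-z)=\emptyset$. Thus $E_0$ is covered by the sets $E_j$ and $E_j-z$, $j\geq1$. This contradicts Neumann's lemma [N] that a group is not a finite union of cosets of infinite index.

So $\psi$ has finite range. The intermediate value theorem, applied in each coordinate, shows that its range is an interval. Hence $\psi$ is a constant $c$.

*The contradiction.* We have
$$\partial_1^2\phi(0)=\partial_{1/2}^2\phi(-\tfrac12)+2\,\partial_{1/2}^2\phi(0)+\partial_{1/2}^2\phi(\tfrac12),$$
so $|4c|\geq1$. Choose $r$ with $rc/\pi$ irrational. The function $g(m)=f_r(m/2)$ lies in $B(\mathbb Z)$ and satisfies $g(m+1)g(m-1)g(m)^{-2}=e^{irc}$. Therefore $g(m)=e^{i(rcm^2/2+c_1m+c_0)}$ for some real $c_0,c_1$.

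By Weyl's equidistribution theorem, $M^{-1}\sum_{m=1}^M\overline{g(m)}e^{imx}\to0$ for every $x$. Integrating against the finite measure that represents $g$ gives $1=0$. ∎

### 5.2. Wave packets

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. For $\ell\in\mathfrak g^*$ and $Y\in\mathfrak g$, define a unitary on $L^2(\mathfrak g)$ by
$$W_\ell(Y)\xi(X)=e^{i\ell([Y,X])/2}\,\xi(X-Y).$$
It is strongly continuous in $(\ell,Y)$, and
$$W_\ell(Y)W_\ell(Y')=e^{i\ell([Y,Y'])/2}\,W_\ell(Y+Y'). \tag{5}$$
The next lemma uses the usual wave packets of semiclassical analysis.

**Lemma 6.** *Let $\xi,\eta\in C_c(\mathfrak g)$. For small $\delta>0$ and all $\ell\in\mathfrak g^*$ there are $u_{\delta,\ell}\in A(G)$ with $\|u_{\delta,\ell}\|\le2\|\xi\|_2\|\eta\|_2$ and*
$$e^{-i\ell(Y)/\delta}\,u_{\delta,\ell}(\exp\delta Y)\longrightarrow\langle W_\ell(Y)\xi,\eta\rangle\qquad(\delta\to0),$$
*uniformly for $(\ell,Y)$ in compact sets.*

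*Proof.* In an exponential chart put $\xi_\delta(\exp\delta X)=\delta^{-d/2}e^{-i\ell(X)/\delta}\xi(X)$, extended by zero. Define $\eta_\delta$ in the same way. Their $L^2$-norms do not depend on $\ell$ and tend to $\|\xi\|_2$ and $\|\eta\|_2$. For $u_{\delta,\ell}=\langle\lambda(\cdot)\xi_\delta,\eta_\delta\rangle$ we have
$$u_{\delta,\ell}(\exp\delta Y)=\int e^{i\ell(X-X')/\delta}\,\xi(X')\,\overline{\eta(X)}\,j(\delta X)\,dX,$$
where, by BCH,
$$X'=\delta^{-1}\log\big(\exp(-\delta Y)\exp\delta X\big)=X-Y-\tfrac\delta2[Y,X]+O(\delta^2).$$
The claim follows. ∎

### 5.3. Admissible curves

**Proposition 7.** *Let $G$ be a Lie group and $J$ an open interval. Every admissible map $\alpha:J\to G$ has the form $\alpha(t)=g\exp(tY)$.*

*Proof.* The assertion is local. After an affine change of variable, we may assume $[-3,3]\subset J$ and prove it on $[-1,1]$. Take $C$ from (∗) for $[-3,3]$, and let $R=R(2C)$. Fix a norm on $\mathfrak g$. For small $h$, with all arguments of $\alpha$ in $[-3,3]$, put
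$$X(t,h)=\log\big(\alpha(t)^{-1}\alpha(t+h)\big),$$
$$\beta(t,h)=X(t,h)+X(t,-h)=X(t,h)-X(t-h,h).$$
Then $X(t,h)\to0$ uniformly as $h\to0$. We shall use the following test twice.

**(T)** *Let $[t-Rh,t+Rh]\subset[-3,3]$, $\delta>0$, $\ell\in\mathfrak g^*$ and $\gamma(s)=X(t,sh)/\delta$. Suppose that for each $|r|\le R$ there is $u\in A(G)$ with $\|u\|\le2$ and*
$$\big|u(\exp\delta\gamma(s))-e^{ir\ell(\gamma(s))/\delta}\big|\le1/R\qquad(|s|\le R).$$
*Then $|\ell(\beta(t,h))|<\delta^2$.*

Indeed, $u(\exp\delta\gamma(s))=u(\alpha(t)^{-1}\alpha(t+sh))$. Translations preserve the norm of $A(G)$, and affine changes of variable preserve that of $A(\mathbb R)$. So by (∗) this function agrees on $[-R,R]$ with an element of $A(\mathbb R)$ of norm at most $2C$. Now apply Lemma 5 to $\phi=\ell(\gamma)/\delta$.

*Step 1: a quadratic estimate.* Choose a unit vector $\xi\in C_c(\mathfrak g)$ that is almost invariant under translations by the unit ball. Then choose $\varepsilon>0$ so small that
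$$|\langle W_\ell(Y)\xi,\xi\rangle-1|\le\frac1{2R}\qquad(|Y|\le1,\ |\ell|\le R\varepsilon).$$
Take $\delta=\max_{|s|\le R}|X(t,sh)|$. If $\delta>0$, then $|\gamma|\le1$ on $[-R,R]$. For all small $h$, uniformly in $t$ and $|\ell|\le\varepsilon$, Lemma 6 shows that the functions $u_{\delta,r\ell}$ satisfy the hypothesis of (T). Hence
$$|\beta(t,h)|\le\varepsilon^{-1}\max_{|s|\le R}|X(t,sh)|^2. \tag{6}$$
This is trivially true when $\delta=0$.

*Step 2: $\alpha$ is Lipschitz.* Let $I_h=[-2-Rh,2+Rh]$ and
$$m(h)=\sup\{|X(t,k)|:\ t,t+k\in I_h,\ |k|\le h\}.$$
Let $h$ be small, $0<k\le h$, and $t,t+k\in I_h$. Then $[t-Rk,t+Rk]\subset I_{2h}$. Splitting an increment into $R$ steps gives $|X(t,sk)|\le2R\,m(2h)$ for $|s|\le R$. By BCH and (6),
$$X(t-k,2k)=X(t-k,k)+X(t,k)+O(m(2h)^2)=2X(t,k)+O(m(2h)^2).$$
Thus $2m(h)\le m(2h)\,(1+c\,m(2h))$ for some constant $c$.

Put $m_j=m(2^{-j}h_0)$, with $h_0$ so small that $cm_0\le1/2$. Then $m_{j+1}\le\frac34m_j$, so $\sum m_j<\infty$. Hence
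$$2^jm_j\le m_0\prod_i(1+cm_i)<\infty.$$
So $m(h)=O(h)$. By (6), $\beta(t,h)=O(h^2)$ uniformly for $|t|\le3/2$.

*Step 3: $\beta(t,h)=o(h^2)$ uniformly for $|t|\le1$.* Let $|t_n|\le1$ and $h_n\downarrow0$. It suffices to prove that $\beta(t_n,h_n)/h_n^2\to0$ along a subsequence. Put $\gamma_n(s)=X(t_n,sh_n)/h_n$. For bounded $s,k$, BCH gives
$$\gamma_n(s+k)-\gamma_n(s)=X(t_n+sh_n,kh_n)/h_n+O(h_n).$$
By Step 2 this is $O(|k|+h_n)$, and $\partial_k^2\gamma_n(s)=O(h_n)$. By Arzelà–Ascoli, a subsequence converges locally uniformly to a continuous function with zero second differences that vanishes at $0$. This function is $s\mapsto sY$ for some $Y\in\mathfrak g$.

Now fix an arbitrary $\ell\in\mathfrak g^*$. There is a unit vector $\xi\in C_c(\mathfrak g)$ with
$$|\langle W_{r\ell}(sY)\xi,\xi\rangle-1|\le\frac1{2R}\qquad(|r|,|s|\le R).$$
This is clear if $Y=0$. Otherwise write $\mathfrak g=\mathbb RY\oplus\mathfrak m$ and take $\xi(yY+X)=\xi_1(y)\xi_2(X)$. Choose $\xi_1$ almost invariant under translations by $[-R,R]$. Choose $\xi_2$ supported so close to $0$ that the phase $e^{irs\ell([Y,X])/2}$, which does not depend on $y$, is nearly $1$.

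By Lemma 6 and (T) with $\delta=h_n$, we get $|\ell(\beta(t_n,h_n))|<h_n^2$ for all large $n$ in the subsequence. The subsequence does not depend on $\ell$, and $\ell$ may be arbitrarily large. So $\beta(t_n,h_n)/h_n^2\to0$ along it.

*Step 4: integration.* Let $h=2/n$ and $t_k=-1+kh$. Summing the estimate of Step 3 gives $X(t_k,h)=X(t_0,h)+o(h)$, uniformly for $0\le k<n$. By Step 2 we may pass to a subsequence with $X(t_0,h)/h\to Y$. Put $g(t)=\alpha(t)\exp(-tY)$. Then
$$g(t_k)^{-1}g(t_{k+1})=\exp(t_kY)\,\exp X(t_k,h)\,\exp(-hY)\,\exp(-t_kY).$$
This is at distance $o(h)$ from $e$ in a left-invariant Riemannian metric, uniformly in $k$. Summing over $k$ and letting $n\to\infty$ shows that $g$ is constant on $[-1,1]$. ∎

### 5.4. Admissible maps of Lie groups

**Proposition 8.** *Let $G,H$ be connected Lie groups, and let $\alpha:H\to G$ be admissible with $\alpha(e)=e$. Then $\alpha$ is a homomorphism or an anti-homomorphism.*

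*Proof. Step 1: linearization.* By Proposition 7, $t\mapsto\alpha(x)^{-1}\alpha(x\exp tX)$ is a one-parameter subgroup for all $x\in H$ and $X\in\mathfrak h$. In particular,
$$\alpha(\exp tX)=\exp(t\,DX)$$
for a homogeneous map $D:\mathfrak h\to\mathfrak g$. Near $0$ we have $D=\log\circ\,\alpha\circ\exp$, so $D$ is continuous.

For $x,y$ near $e$, write $y=x\exp(-X)$. Then $xy^{-1}x=x\exp X$, so
$$\alpha(xy^{-1}x)=\alpha(x)\alpha(y)^{-1}\alpha(x).$$
Taking $x=\exp tX$, $y=\exp tY$ and letting $t\to0$ gives $D(2X-Y)=2DX-DY$. So $D$ is linear. The same argument applies to each map $\alpha(x)^{-1}\alpha(x\,\cdot)$, so $\alpha$ is real analytic on $H$.

*Step 2: brackets.* Fix $X_1,X_2\in\mathfrak h$ and $\ell\in\mathfrak g^*$, and put
$$a=\ell([DX_1,DX_2]),\qquad b=\ell(D[X_1,X_2]).$$
We claim that $a^2=b^2$. Suppose not. Then the bilinear form
$$q(x,y)=\tfrac{a+b}2\,x_1y_2+\tfrac{a-b}2\,x_2y_1$$
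on $\mathbb R^2$ is nondegenerate.

Write $X_x=x_1X_1+x_2X_2$. By (5) and Stone's theorem, $W_\ell(rDX_j)=e^{irP_j}$ for self-adjoint operators $P_1,P_2$. For unit vectors $\xi,\eta\in C_c(\mathfrak g)$ put
$$k(z)=\langle e^{iz_1P_1}e^{iz_2P_2}\xi,\eta\rangle=e^{iaz_1z_2/2}\langle W_\ell(DX_z)\xi,\eta\rangle.$$
By (∗) there are $v_\delta\in A(H)$, of norm at most $2C$, that agree with $u_{\delta,\ell}\circ\alpha$ on a fixed identity neighbourhood. By BCH,
$$\exp(-\delta X_y)\exp(\delta X_x)=\exp\delta\Big(X_{x-y}+\tfrac\delta2(x_1y_2-x_2y_1)[X_1,X_2]+O(\delta^2)\Big).$$
Lemma 6 and the linearity of $D$ therefore give
$$e^{ia(x_1x_2+y_1y_2)/2}\,e^{-i\ell(DX_{x-y})/\delta}\,v_\delta\big(\exp(-\delta X_y)\exp(\delta X_x)\big)\longrightarrow e^{iq(x,y)}\,k(x-y). \tag{7}$$

The function $v_\delta$ is a coefficient of a unitary representation, and each exponential factor on the left of (7) is a function of $x$ times a function of $y$. So the left side has the form $\langle A_\delta(x),B_\delta(y)\rangle$, for continuous Hilbert-space-valued functions with $\sup\|A_\delta\|\cdot\sup\|B_\delta\|\le2C$.

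Since $q$ is nondegenerate, Plancherel's theorem shows that the kernel $e^{-iq(x,y)}$ defines a bounded operator on Hilbert-space-valued $L^2(\mathbb R^2)$. Multiply (7) by $e^{-iq(x,y)}f(x)\overline{f(y)}$, with $f$ a Schwartz function, and integrate. Dominated convergence gives
$$\Big|\iint k(x-y)f(x)\overline{f(y)}\,dx\,dy\Big|\le c\,\|f\|_2^2,$$
with $c$ independent of $f,\xi,\eta$. Take $f=f_1\otimes f_2$ and put $F_j(p)=\int f_j(r)e^{irp}\,dr$. We obtain
$$\big\||F_1|^2(P_1)\,|F_2|^2(P_2)\big\|\le c'\,\|F_1\|_2^2\,\|F_2\|_2^2$$
for all Schwartz functions $F_1,F_2$.

Let $I,I'$ be bounded intervals. Taking $F_1=1$ on $I$ and $F_2=1$ on $I'$ gives
$$\|1_I(P_1)1_{I'}(P_2)\|\le c'\,|I|\,|I'|.$$
Now split each of $I,I'$ into $n$ equal intervals. The spectral projections of each operator on these pieces are mutually orthogonal, so
$$\|1_I(P_1)1_{I'}(P_2)\|^2\le\sum_{j,l=1}^n\|1_{I_j}(P_1)1_{I'_l}(P_2)\|^2\le\frac{c'^2|I|^2|I'|^2}{n^2}.$$
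Hence $1_I(P_1)1_{I'}(P_2)=0$. This is impossible, because both projections tend strongly to $1$ as the intervals increase to $\mathbb R$. The claim follows.

*Step 3: conclusion.* The numbers $a-b$ and $a+b$ are polynomials in $(X_1,X_2,\ell)$, and their product vanishes identically. So one of them vanishes identically. Thus $D$ is a Lie algebra homomorphism or anti-homomorphism. Accordingly, one of the identities $\alpha(xy)=\alpha(x)\alpha(y)$ and $\alpha(xy)=\alpha(y)\alpha(x)$ holds near $(e,e)$. By analyticity it holds on $H\times H$. ∎

### 5.5. Connected groups

**Proposition 9.** *Proposition 8 holds for every connected locally compact group $H$ and every locally compact group $G$.*

*Proof.* Since $\alpha(H)\subset G_e$, we may assume that $G$ is connected. Let $i=(U,V)$ run through the directed set of pairs of identity neighbourhoods in $H$ and $G$. By (IG), choose a surjection $\pi_i:N_i\times L_i\to H$ with $N_i\subset U$, and a compact normal subgroup $M_i\subset V$ of $G$ with $G/M_i$ a Lie group.

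The map $L_i\to G/M_i$, $l\mapsto\alpha(\pi_i(e,l))M_i$, is admissible. By Proposition 8 it is a homomorphism or an anti-homomorphism. One of these alternatives holds for a cofinal set of $i$. Suppose it is the first.

Given $x,y\in H$, choose $x_i\in N_ix$ and $y_i\in N_iy$ in $\pi_i(\{e\}\times L_i)$. Then $x_i\to x$, $y_i\to y$, and $\alpha(x_iy_i)\in\alpha(x_i)\alpha(y_i)M_i$ along the cofinal set. In the limit, $\alpha(xy)=\alpha(x)\alpha(y)$. The second alternative is treated in the same way. ∎

**Proof of Theorem C.** The domain $\mathcal A$ of $\Phi$ is an ideal of $A(G)$ containing $A_c(G)$. A nonzero multiplicative linear functional $\omega$ on $\mathcal A$ extends to one on $A(G)$ by $u\mapsto\omega(uv)/\omega(v)$, where $\omega(v)\neq0$. So $\omega$ is evaluation at a point of $G$.

Let $Y$ be the nonempty open set of $h\in H$ such that $\Phi u(h)\ne0$ for some $u$. Then $\Phi u=u\circ\alpha$ on $Y$ for a map $\alpha:Y\to G$. Since $\mathcal A\supset A_c(G)$, this map is continuous and admissible. We show that $Y=H$.

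Let $y\in Y$, let $\gamma$ be a one-parameter subgroup of $H$, and let $J$ be the component of $0$ in $\{t:y\gamma(t)\in Y\}$. The curve $t\mapsto\alpha(y)^{-1}\alpha(y\gamma(t))$ is admissible from $J$ to $G_e$. Pass to a Lie quotient of $G_e$ by a compact normal subgroup. By Proposition 7, the curve becomes the restriction of a one-parameter subgroup. So the original curve maps bounded subsets of $J$ into compact sets.

Suppose $J$ has a finite endpoint $t_0$. Then there is $u\in A_c(G)$ with $\Phi u(y\gamma(t))=1$ for all $t\in J$ between $0$ and $t_0$. By continuity $\Phi u(y\gamma(t_0))=1$, so $y\gamma(t_0)\in Y$. This is a contradiction, so $J=\mathbb R$.

Thus the open set $Y$ is right-invariant under the dense subgroup generated by the one-parameter subgroups. Hence $Y=H$. Apply Proposition 9 to $\theta=\alpha(e)^{-1}\alpha$. ∎

**Proof of Corollary D.** By the description of multiplicative functionals above, an algebra isomorphism has the form $u\mapsto u\circ\alpha$ for an admissible homeomorphism $\alpha:H\to G$. The map $\alpha(e)^{-1}\alpha$ restricts to an admissible homeomorphism $H_e\to G_e$. By Proposition 9 it is an isomorphism or an anti-isomorphism. In the second case, compose it with inversion.

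The homeomorphism $\alpha$ also gives a bijection between the sets of components, so $[G:G_e]=[H:H_e]$. When the identity components are open, the converse follows from (S2). ∎

## References

[B] D. P. Blecher, The standard dual of an operator space, *Pacific J. Math.* 153 (1992).

[BH] A. Beurling, H. Helson, Fourier–Stieltjes transforms with bounded powers, *Math. Scand.* 1 (1953).

[C1] P. J. Cohen, On a conjecture of Littlewood and idempotent measures, *Amer. J. Math.* 82 (1960).

[C2] P. J. Cohen, On homomorphisms of group algebras, *Amer. J. Math.* 82 (1960).

[D] M. Daws, Completely bounded homomorphisms of the Fourier algebra revisited, *J. Group Theory* 25 (2022).

[ER] E. G. Effros, Z.-J. Ruan, *Operator Spaces*, Oxford Univ. Press, 2000.

[F] H. G. Feichtinger, On a new Segal algebra, *Monatsh. Math.* 92 (1981).

[FGW] H. G. Feichtinger, K. Gröchenig, D. Walnut, Wilson bases and modulation spaces, *Math. Nachr.* 155 (1992).

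[G] V. M. Gluškov, The structure of locally compact groups and Hilbert's fifth problem, *Amer. Math. Soc. Transl.* (2) 15 (1960).

[GL] Y. Gordon, D. R. Lewis, Absolutely summing operators and local unconditional structures, *Acta Math.* 133 (1974).

[HM] K. H. Hofmann, S. A. Morris, Iwasawa's local splitting theorem for pro-Lie groups, *Forum Math.* 20 (2008).

[IS] M. Ilie, N. Spronk, Completely bounded homomorphisms of the Fourier algebras, *J. Funct. Anal.* 225 (2005).

[K] G. Köthe, Hebbare lokalkonvexe Räume, *Math. Ann.* 165 (1966).

[KL] E. Kaniuth, A. T.-M. Lau, *Fourier and Fourier–Stieltjes Algebras on Locally Compact Groups*, Amer. Math. Soc., 2018.

[KR] Y. Kuznetsova, J. Roydor, Homomorphisms with small bound between Fourier algebras, arXiv:1706.00701.

[L] V. Losert, On tensor products of Fourier algebras, *Arch. Math.* 43 (1984).

[M] C. C. Moore, Groups with finite dimensional irreducible representations, *Trans. Amer. Math. Soc.* 166 (1972).

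[N] B. H. Neumann, Groups covered by permutable subsets, *J. London Math. Soc.* 29 (1954).

[OS] S. Öztop, N. Spronk, $p$-Operator space structure on Feichtinger–Figà-Talamanca–Herz Segal algebras, arXiv:1208.2072.

[P] H. L. Pham, Contractive homomorphisms of the Fourier algebras, *Bull. London Math. Soc.* 42 (2010).

[S] N. Spronk, Operator space structure on Feichtinger's Segal algebra, *J. Funct. Anal.* 248 (2007); arXiv:math/0607299.

[SST] N. Spronk, R. Stokke, A. Thamizhazhagan, (Generalized) spine subalgebras of Fourier–Stieltjes algebras and their homomorphisms, arXiv:2606.23982.

[W] M. E. Walter, $W^*$-algebras and nonabelian harmonic analysis, *J. Funct. Anal.* 11 (1972).
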